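\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\gs}{\nabla_{\mathbb S}}
\newcommand{\ds}{\operatorname{div}_{\mathbb S}}
\newcommand{\Hm}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Short proofs of pointwise Riesz potential bounds]{Short proofs of the pointwise Riesz potential bounds for rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moen and P\'erez recently determined the kernels $\Omega$ for which the rough operators $T_\Omega$ and $M_\Omega$ are pointwise dominated by $I_1(|\nabla\cdot|)$ and $M_1(|\nabla\cdot|)$, and showed that $d-1$ is the critical Lebesgue exponent. We give short, self-contained proofs of their theorems. The endpoint $\Omega\in L^{d-1,\infty}(\Sp)$ is reached by integrating along meridians, without quoting any Poincar\'e or isoperimetric inequality. One family of test functions gives the necessity of their condition, the mean-zero property, the sharpness of $d-1$, and the exact constant for $T_\Omega$. Their planar estimate follows from an integration by parts on circles.
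\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$. Every $f\in C_c^\infty(\R^d)$ obeys the subrepresentation inequality
\begin{equation}\label{subrep}
|f(x)|\leq c_d\,I_1(|\nabla f|)(x),\qquad I_1g(x)=\int_{\R^d}\frac{g(y)}{|x-y|^{d-1}}\dd y.
\end{equation}
The maximal counterpart of the Riesz potential $I_1$ is
\[
M_1g(x)=\sup_{Q\ni x}\ell(Q)\fint_Q|g|,
\]
where $Q$ runs over cubes and $\ell(Q)$ is the side length. Hoang, Moen and P\'erez \cite{HMP,HMP2} found that, for many classical operators $T$, one may put $Tf$ on the left of \eqref{subrep}. Lerner \cite{Lern} proved that a Calder\'on--Zygmund operator has this property exactly when $T1$ is bounded.

This note is about operators whose kernels have no smoothness. For $\Omega\in L^1(\Sp)$ and $y'=y/|y|$, put
\begin{gather*}
T^\ep_\Omega f(x)=\int_{|y|>\ep}\frac{\Omega(y')}{|y|^d}f(x-y)\dd y,\qquad
T_\Omega f(x)=\lim_{\ep\to0^+}T_\Omega^\ep f(x),\\
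M_\Omega f(x)=\sup_{r>0}\Big|\fint_{B(0,r)}\Omega(y')f(x-y)\dd y\Big|.
\end{gather*}
For $\Omega\in L^{d,\infty}(\Sp)$ with mean zero, the bounds $|T_\Omega f|\lesssim I_1(|\nabla f|)$ and $M_\Omega f\lesssim M_1(|\nabla f|)$ are due to \cite{HMP} and \cite{HMP2}, respectively. Less integrable kernels are treated in \cite{HMP2,CMM}, with other majorants. Moen and P\'erez \cite{MP} then found the critical exponent and a necessary and sufficient condition on $\Omega$.

\subsection*{Main results}

We give simpler proofs of the three main theorems of \cite{MP}. The first concerns the Lebesgue scale.

\begin{theorem}[{\cite[Theorem 1.2]{MP}}]\label{thmA}
Let $d\geq3$. If $\Omega\in L^{d-1,\infty}(\Sp)$ has mean zero, then for all $f\in C_c^\infty(\R^d)$ and $x\in\R^d$,
\begin{align*}
|T_\Omega f(x)|\leq\sup_{\ep>0}|T^\ep_\Omega f(x)|&\leq C_d\|\Omega\|_{L^{d-1,\infty}}\,I_1(|\nabla f|)(x),\\
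M_\Omega f(x)&\leq C_d\|\Omega\|_{L^{d-1,\infty}}\,M_1(|\nabla f|)(x).
\end{align*}
On the other hand, there are a mean-zero $\Omega\in\bigcap_{1\leq r<d-1}L^r(\Sp)$ and functions $f_\delta\in C_c^\infty(\R^d)$ such that
\begin{equation}\label{ratios}
\frac{|T_\Omega f_\delta(0)|}{I_1(|\nabla f_\delta|)(0)}\to\infty
\quad\text{and}\quad
\frac{M_\Omega f_\delta(0)}{M_1(|\nabla f_\delta|)(0)}\to\infty
\qquad\text{as }\delta\to0^+.
\end{equation}
\end{theorem}

In the plane integrability is enough, and either of the derivatives $\partial=\frac12(\partial_x-i\partial_y)$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$ can replace the gradient.

\begin{theorem}[{\cite[Theorem 1.4]{MP}}]\label{thmB}
Let $\Omega\in L^1(\mathbb S^1)$ and $f\in C_c^\infty(\C)$ be complex valued, with $\int\Omega=0$. At every point of $\C$,
\[
|T_\Omega f|\leq\|\Omega\|_{L^1(\mathbb S^1)}\min\big\{I_1(|\bar\partial f|),\,I_1(|\partial f|)\big\}.
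\]
\end{theorem}

For the characterization, write $\pair\Omega\vp=\int_{\Sp}\Omega\vp\dd\Hm^{d-1}$ and let $\gs$ be the gradient on the sphere. The norm of $\Omega$ in $\dot W^{-1,\infty}(\Sp)$, which we abbreviate to $\|\Omega\|_*$, is the least $K$ such that
\begin{equation}\label{dual}
|\pair\Omega\vp|\leq K\,\|\gs\vp\|_{L^1(\Sp)}\qquad\text{for all }\vp\in C^\infty(\Sp).
\end{equation}
It is $\infty$ if there is no such $K$. The equation $\Omega=\ds\mathbf V$ means that $\pair\Omega\vp=-\int_{\Sp}\mathbf V\cdot\gs\vp\dd\Hm^{d-1}$ for the same test functions.

\begin{theorem}[{\cite[Theorem 1.8]{MP}}]\label{thmC}
For $d\geq2$ and $\Omega\in L^1(\Sp)$, these five conditions are equivalent.
\begin{enumerate}
\item $\|\Omega\|_*<\infty$.
\item For some $c$, $M_\Omega f\leq c\,M_1(|\nabla f|)$ everywhere, for each $f\in C_c^\infty(\R^d)$.
\item For some $c$, $|T_\Omega f|\leq c\,I_1(|\nabla f|)$ everywhere, for each $f\in C_c^\infty(\R^d)$.
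\item For some $c$, every open $E\subseteq\Sp$ with smooth boundary satisfies $\big|\int_E\Omega\dd\Hm^{d-1}\big|\leq c\,\Hm^{d-2}(\partial E)$.
\item The equation $\ds\mathbf V=\Omega$ has a solution $\mathbf V\in L^\infty(\Sp,\R^d)$.
\end{enumerate}
The least $c$ in \textup{(3)}, the least $c$ in \textup{(4)}, and the minimum of $\|\mathbf V\|_{L^\infty}$ in \textup{(5)} all equal $\|\Omega\|_*$. The least $c$ in \textup{(2)} is comparable to $\|\Omega\|_*$, with dimensional constants.
\end{theorem}

No cancellation is assumed here; taking $\vp=1$ in \eqref{dual} shows that (1) implies it. The exact constant in (3) is a small addition to \cite{MP}, where comparability is proved.

The proofs differ from those of \cite{MP} in four places.

First, the proof of Theorem~\ref{thmA} in \cite{MP} rests on a quoted Poincar\'e inequality with values in the Lorentz space $L^{\frac{d-1}{d-2},1}(\Sp)$. Such inequalities are usually derived from the isoperimetric inequality by symmetrization, as in \cite{MM}. We prove the dual estimate $\|\Omega\|_*\leq C_d\|\Omega\|_{L^{d-1,\infty}}$ directly, by a change of variables on meridians and Tonelli's theorem (Proposition~\ref{key}). A plain integration along meridians loses a logarithm. The loss disappears if $|\Omega|$ is first replaced by its averages over the superlevel sets of the test function. Integrating along rays and then estimating the Riesz kernel over a level set is the classical proof of De Giorgi's lemma \cite{DG}, \cite[Chapter~2]{LU}. Our averages do the job of Maz'ya's truncation method \cite{Maz,Haj,MaP}, with no decomposition of the function.

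Second, \cite{MP} has separate constructions for the mean-zero property, for the necessity of (1), and for the sharpness of $d-1$. The necessity argument also needs the $L^1$ Poincar\'e inequality, to absorb a radial derivative. We combine two of their devices, product test functions and a logarithmic cutoff. The radial derivative then becomes negligible, and one computation (Lemma~\ref{test}) serves all three purposes.

Third, we obtain (4) from the divergence theorem, in a way familiar from the theory of perimeters. This removes the signed distance function, its tubular neighborhood, and the convergence of the areas of its level sets.

Fourth, we prove Theorem~\ref{thmB} in polar coordinates, with no need for Fourier series, Green's formula, or approximation of $\Omega$.

The reduction to the sphere is the idea of \cite{MP}. We also keep their short arguments for (4)$\Rightarrow$(1) and (1)$\Leftrightarrow$(5), which have Euclidean predecessors in \cite{PT,BB}. These are included in full, and no result of \cite{MP} is assumed.

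\subsection*{Organization}
Section~\ref{prelim} fixes notation and recalls some formulas from calculus. Theorems~\ref{thmA} and~\ref{thmC} are proved in Section~\ref{proofs}, and Theorem~\ref{thmB} in Section~\ref{plane}.

\section{Preliminaries}\label{prelim}

On $\Sp$ we write $\mathrm d\theta$ for surface measure, $|E|$ for the measure of a set, and $\|\cdot\|_1$ for the $L^1$ norm. We put $\omega_{d-1}=|\Sp|$ and $\|\Omega\|_{L^{p,\infty}}=\sup_{\lambda>0}\lambda\,|\{|\Omega|>\lambda\}|^{1/p}$. The constants $c_d,C_d>0$ depend only on $d$. Outside Section~\ref{plane} functions are real valued; Theorem~\ref{thmA} extends to complex data by taking real and imaginary parts.

\subsection{Polar coordinates in $\R^d$}
Given $f\in C_c^\infty(\R^d)$ and $x\in\R^d$, let
\[
a(\rho)=\int_{\Sp}\Omega(\theta)f(x-\rho\theta)\dd\theta,\qquad
b(\rho)=\int_{\Sp}|\nabla f(x-\rho\theta)|\dd\theta.
\]
Then
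\begin{equation}\label{polarT}
T_\Omega^\ep f(x)=\int_\ep^\infty a(\rho)\frac{\mathrm d\rho}{\rho},\qquad
I_1(|\nabla f|)(x)=\int_0^\infty b(\rho)\dd\rho,
\end{equation}
and
\begin{equation}\label{polarM}
\begin{aligned}
M_\Omega f(x)&=\frac d{\omega_{d-1}}\,\sup_{r>0}\,r^{-d}\Big|\int_0^ra(\rho)\rho^{d-1}\dd\rho\Big|,\\
M_1(|\nabla f|)(x)&\simeq_d\,\sup_{r>0}\,r^{1-d}\int_0^rb(\rho)\rho^{d-1}\dd\rho.
\end{aligned}
\end{equation}
The last line holds because $B(x,r)$ lies in a cube of side $2r$, while a cube $Q\ni x$ lies in the closed ball of radius $\sqrt d\,\ell(Q)$ about $x$.

\subsection{Meridians}
Let $d\geq3$ and $\theta\in\Sp$. Each $v$ in the equator $S_\theta=\Sp\cap\theta^\perp$ determines a unit-speed meridian
\[
\gamma_v(s)=\theta\cos s+v\sin s,\qquad 0\leq s\leq\pi.
\]
In the coordinates $(s,v)$ the surface measure is $\sin^{d-2}s\dd s\dd v$, where $\mathrm dv$ is $\Hm^{d-2}$ on $S_\theta$, of total mass $\omega_{d-2}$. Hence, for Borel $H\geq0$,
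\begin{equation}\label{merid}
\int_{S_\theta}\int_0^\pi H(\gamma_v(s))\dd s\dd v=\int_{\Sp}H(\eta)\,k(\theta,\eta)\dd\eta,
\end{equation}
where $k(\theta,\eta)=\big(1-(\theta\cdot\eta)^2\big)^{-\frac{d-2}2}=k(\eta,\theta)$.

\subsection{Sets with smooth boundary}
As usual, an open set $E\subseteq\Sp$ with smooth boundary lies locally on one side of $\partial E$. A partition of unity then gives $u\in C^\infty(\Sp)$ with $E=\{u>0\}$, $\partial E=\{u=0\}$, and $\gs u\neq0$ on $\partial E$. Conversely, if $\vp\in C^\infty(\Sp)$, Sard's theorem shows that for almost every $t$ the set $\{\vp>t\}$ has smooth boundary $\{\vp=t\}$. The coarea formula \cite[\S3.2]{Fed} states that
\begin{equation}\label{coarea}
\|\gs\vp\|_1=\int_\R\Hm^{d-2}(\{\vp=t\})\dd t.
\end{equation}
These facts are used only for condition (4).

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmC}}\label{proofs}

\subsection{From the sphere to $\R^d$ and back}
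In the next two lemmas $d\geq2$ and $\Omega\in L^1(\Sp)$.

\begin{lemma}\label{slice}
If $\|\Omega\|_*<\infty$ and $f\in C_c^\infty(\R^d)$, then $T_\Omega f$ exists everywhere, and
\[
\sup_{\ep>0}|T_\Omega^\ep f|\leq\|\Omega\|_*\,I_1(|\nabla f|),\qquad
M_\Omega f\leq C_d\|\Omega\|_*\,M_1(|\nabla f|).
\]
\end{lemma}

\begin{proof}
The spherical gradient of $\theta\mapsto f(x-\rho\theta)$ has length at most $\rho|\nabla f(x-\rho\theta)|$, so \eqref{dual} gives $|a(\rho)|\leq\|\Omega\|_*\,\rho\,b(\rho)$. Insert this in \eqref{polarT} and \eqref{polarM}, using $\rho\leq r$ in the latter. The limit as $\ep\to0$ exists because $b$ is integrable.
\end{proof}

\begin{lemma}\label{test}
For each $\vp\in C^\infty(\Sp)$ there are $f_L\in C_c^\infty(\R^d\setminus\{0\})$, $L\geq1$, such that as $L\to\infty$,
\begin{align*}
L^{-1}T_\Omega f_L(0)&=\pair\Omega\vp,& L^{-1}I_1(|\nabla f_L|)(0)&\leq\|\gs\vp\|_1+o(1),\\
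M_\Omega f_L(0)&\geq\frac{|\pair\Omega\vp|}{\omega_{d-1}}-o(1),& M_1(|\nabla f_L|)(0)&\leq C_d\|\gs\vp\|_1+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Take $\beta\in C_c^\infty(\R)$ with $0\leq\beta\leq1$ and $\beta(0)=\int\beta=1$. Set
\[
f_L(-\rho\theta)=\vp(\theta)\beta(\tau),\qquad \tau=L^{-1}\log\rho.
\]
At $x=0$, splitting $\nabla f_L$ into its angular and radial parts, we have
\[
a(\rho)=\pair\Omega\vp\,\beta(\tau),\qquad
\rho\,b(\rho)\leq\beta(\tau)\|\gs\vp\|_1+L^{-1}|\beta'(\tau)|\,\|\vp\|_1.
\]
Since $\mathrm d\rho/\rho=L\dd\tau$, the first two assertions follow from \eqref{polarT}. For the third, take $r=1$ in \eqref{polarM} and use dominated convergence, noting that $\beta(\tau)\to1$ for each $\rho$. For the fourth, \eqref{polarM} and $d\geq2$ give $M_1(|\nabla f_L|)(0)\leq C_d\sup_\rho\rho\,b(\rho)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

\begin{proposition}\label{key}
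If $d\geq3$ and $\Omega\in L^{d-1,\infty}(\Sp)$ has mean zero, then $\|\Omega\|_*\leq C_d\|\Omega\|_{L^{d-1,\infty}}$.
\end{proposition}

\begin{proof}
Write $A=\|\Omega\|_{L^{d-1,\infty}}$. Let $E\subseteq\Sp$ have measure $\rho^{d-1}>0$, and let $\eta\in\Sp$. Then
\[
\fint_E|\Omega|\leq\int_0^\infty\min\Big\{1,\Big(\frac A{\lambda\rho}\Big)^{d-1}\Big\}\dd\lambda\leq\frac{2A}\rho,
\qquad
\int_Ek(\theta,\eta)\dd\theta\leq(\pi\omega_{d-2}+1)\rho.
\]
For the second bound, use the coordinates $(s,v)$ with pole $\eta$. The set of $s\in[0,\pi]$ with $\sin s\leq\rho$ has length at most $\pi\rho$, so by \eqref{merid} it contributes at most $\pi\omega_{d-2}\rho$. Elsewhere $k\leq\rho^{2-d}$. Multiplying the two bounds gives
\begin{equation}\label{product}
\fint_E|\Omega|\cdot\int_Ek(\theta,\eta)\dd\theta\leq C_dA.
\end{equation}

Now let $\vp\in C^\infty(\Sp)$. Since $\Omega$ has mean zero, we may subtract a median from $\vp$ and assume that $\{\vp\leq0\}$ and $\{\vp\geq0\}$ each cover at least half of the sphere. For $t\geq0$ put
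\[
E_t=\{|\vp|>t\},\qquad g(t)=\fint_{E_t}|\Omega|,
\]
with $g(t)=0$ when the open set $E_t$ is empty. We claim that for every $\theta\in\Sp$,
\begin{equation}\label{claim}
\int_0^{|\vp(\theta)|}g(t)\dd t\leq\frac2{\omega_{d-2}}\int_{\{\eta:\,|\vp(\eta)|<|\vp(\theta)|\}}g(|\vp(\eta)|)\,|\gs\vp(\eta)|\,k(\theta,\eta)\dd\eta.
\end{equation}
By symmetry we may suppose $\vp(\theta)>0$. The meridians from $\theta$ that meet $\{\vp\leq0\}$ cover that set, so their directions $v$ fill at least half of $S_\theta$. Each of them contains an arc $\gamma_v([s_0,s_1])$ along which $\vp$ goes from $\vp(\theta)$ to $0$, staying strictly between these values in the interior. Indeed, let $s_1$ be the first zero of $\vp\circ\gamma_v$, and let $s_0$ be the last earlier time at which it equals $\vp(\theta)$. The substitution $t=\vp(\gamma_v(s))$ gives
\[
\int_0^{\vp(\theta)}g(t)\dd t\leq\int_{s_0}^{s_1}g\big(\vp(\gamma_v(s))\big)\,|\gs\vp(\gamma_v(s))|\dd s.
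\]
(If $g$ is unbounded, apply it to $\min\{g,n\}$ and let $n\to\infty$.) Integrating over these directions and using \eqref{merid} proves \eqref{claim}.

Finally, integrate \eqref{claim} in $\theta$. By Tonelli's theorem,
\begin{align*}
\int_{\Sp}|\Omega\vp|\dd\theta
&=\int_0^\infty g(t)\,|E_t|\dd t
=\int_{\Sp}\int_0^{|\vp(\theta)|}g(t)\dd t\dd\theta\\
&\leq\frac2{\omega_{d-2}}\int_{\Sp}|\gs\vp(\eta)|\,\Big[g(|\vp(\eta)|)\int_{E_{|\vp(\eta)|}}k(\theta,\eta)\dd\theta\Big]\dd\eta.
\end{align*}
The bracket is at most $C_dA$ by \eqref{product}, and \eqref{dual} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The two inequalities follow from Proposition~\ref{key} and Lemma~\ref{slice}.

For \eqref{ratios}, fix $e\in\Sp$ and let
\[
\Omega(\theta)=\frac1{|\theta-e|}\log\frac2{|\theta-e|}-\kappa,
\]
where the constant $\kappa$ makes the mean zero. This function belongs to $L^r(\Sp)$ for all $1\leq r<d-1$. Let $\vp_\delta(\theta)=\psi((\theta-e)/\delta)$, where $\psi\in C_c^\infty(B(0,1))$ is nonnegative and equals $1$ on $B(0,\frac12)$. For small $\delta$ we have $\Omega\geq\delta^{-1}\log(1/\delta)$ on the support of $\vp_\delta$, so
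\[
\pair\Omega{\vp_\delta}\geq c_d\,\delta^{d-2}\log(1/\delta),\qquad 0<\|\gs\vp_\delta\|_1\leq C_d\,\delta^{d-2}.
\]
Apply Lemma~\ref{test} to $\vp_\delta$, and let $f_\delta$ be the resulting function for a sufficiently large $L=L(\delta)$. Both quotients in \eqref{ratios} are then at least $c_d\log(1/\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We compare each condition with (1). The assertions about constants follow from the bounds obtained along the way.

\smallskip
\emph{(1) $\Leftrightarrow$ (2) and (1) $\Leftrightarrow$ (3).} By Lemma~\ref{slice}, (1) gives (2) with $c=C_d\|\Omega\|_*$ and (3) with $c=\|\Omega\|_*$. Conversely, fix $\vp\in C^\infty(\Sp)$, insert the functions $f_L$ of Lemma~\ref{test} at $x=0$, and let $L\to\infty$. Then (2) gives \eqref{dual} with $K=C_d\,c$, and (3) gives it with $K=c$.

\smallskip
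\emph{(1) $\Rightarrow$ (4).} Write $E=\{u>0\}$ as in Section~\ref{prelim}, and choose a smooth tangent field $X$ on $\Sp$ that equals $\gs u/|\gs u|$ near $\partial E$. Let $\chi\in C^\infty(\R)$ be nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. The functions $\vp_n=\chi(nu)$ converge boundedly to $\mathbf 1_E$, and $|\gs\vp_n|=X\cdot\gs\vp_n$ for large $n$. Since $X$ is the inner unit normal on $\partial E$, the divergence theorem gives
\[
\|\gs\vp_n\|_1=-\int_{\Sp}\vp_n\ds X\dd\theta\longrightarrow-\int_E\ds X\dd\theta=\Hm^{d-2}(\partial E).
\]
Applying \eqref{dual} to $\vp_n$ and letting $n\to\infty$, we get (4) with $c=\|\Omega\|_*$.

\smallskip
\emph{(4) $\Rightarrow$ (1).} The choice $E=\Sp$ shows that $\Omega$ has mean zero. For $\vp\in C^\infty(\Sp)$ with minimum $m$, Fubini's theorem, (4) and \eqref{coarea} therefore give
\[
|\pair\Omega\vp|=\Big|\int_m^\infty\int_{\{\vp>t\}}\Omega\dd\theta\dd t\Big|
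\leq c\int_m^\infty\Hm^{d-2}(\{\vp=t\})\dd t=c\,\|\gs\vp\|_1.
\]

\smallskip
\emph{(1) $\Leftrightarrow$ (5).} Any solution $\mathbf V$ gives \eqref{dual} with $K=\|\mathbf V\|_{L^\infty}$. Conversely, \eqref{dual} says that $\gs\vp\mapsto-\pair\Omega\vp$ is a well-defined functional of norm $\|\Omega\|_*$ on a subspace of $L^1(\Sp,\R^d)$. A Hahn--Banach extension is represented by a field $\mathbf V$ with $\|\mathbf V\|_{L^\infty}=\|\Omega\|_*$, and this field solves $\ds\mathbf V=\Omega$.
\end{proof}

\section{The planar case}\label{plane}

The primitive $V$ and the formula \eqref{cauchy} below are those of \cite[Section~4]{MP}. What changes is the derivation of the formula.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Since $\Omega$ has mean zero, $t\mapsto\Omega(e^{it})$ has an absolutely continuous $2\pi$-periodic primitive $V$, which we normalize by $\int_0^{2\pi}V=0$. A difference $V(t)-V(s)$ can be computed along either of the two arcs joining $e^{is}$ to $e^{it}$, so its modulus is at most $\frac12\|\Omega\|_1$. Averaging in $s$ gives $|V|\leq\frac12\|\Omega\|_1$.

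Fix $z\in\C$ and define the following functions of $(\rho,t)$:
\[
F=f(z-\rho e^{it}),\qquad p=e^{it}\,\partial f(z-\rho e^{it}),\qquad q=e^{-it}\,\bar\partial f(z-\rho e^{it}).
\]
They are bounded and vanish for large $\rho$. By the chain rule, $\partial_tF=-i\rho(p-q)$ and $\partial_\rho F=-(p+q)$. Integration by parts in $t$ gives
\[
T_\Omega^\ep f(z)=\int_\ep^\infty\!\!\int_0^{2\pi}V'F\dd t\,\frac{\mathrm d\rho}\rho=i\int_\ep^\infty\!\!\int_0^{2\pi}V\,(p-q)\dd t\dd\rho,
\]
and integration in $\rho$ gives
\[
\int_0^{2\pi}\!\!\int_0^\infty V\,(p+q)\dd\rho\dd t=f(z)\int_0^{2\pi}V\dd t=0.
\]
Letting $\ep\to0$ and combining the two identities, we find
\begin{equation}\label{cauchy}
T_\Omega f(z)=2i\int_0^\infty\!\!\int_0^{2\pi}Vp\dd t\dd\rho=-2i\int_0^\infty\!\!\int_0^{2\pi}Vq\dd t\dd\rho.
\end{equation}
The integrals of $|p|$ and $|q|$ with respect to $\mathrm dt\dd\rho$ are $I_1(|\partial f|)(z)$ and $I_1(|\bar\partial f|)(z)$. Since $2|V|\leq\|\Omega\|_1$, the theorem follows.
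\end{proof}

\end{document}
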